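\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\twR}{\overline{\mathbf{Rm}}}
\newcommand{\twric}{\overline{\mathbf{Rc}}}
\newcommand{\ip}[2]{\left<#1,#2\right>}

\begin{document}

\title[Volume Rigidity of Lens Spaces]{Volume Rigidity of Lens Spaces under a Holomorphic Sectional Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the volume of a compact Sasakian or toric $K$-contact manifold sharply in terms of the length of any closed Reeb orbit, assuming only a positive lower bound on its holomorphic sectional curvature (corrected by a torsion term in the non-integrable case). Equality characterizes the lens spaces. For arbitrary $K$-contact manifolds, the same assumption produces a closed Reeb orbit no longer than a Hopf circle, and the volume bound holds if a Ricci bound is added. We also obtain Bishop's inequality for balls in compact K\"ahler manifolds from the holomorphic sectional curvature alone.
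\end{abstract}

\maketitle

\section{Introduction}

Bishop's inequality compares the volume of a manifold of positive Ricci curvature with that of a round sphere, and equality singles out the sphere. In symplectic and contact geometry the natural models are $\mathbb{CP}^n$ and the Hopf fibration over it. Lee \cite{Lee} proved a comparison of this kind for $K$-contact manifolds under two curvature conditions. The aim of this paper is to remove the second condition for Sasakian and for toric manifolds, to weaken it in general, and to determine the equality case.

Let $M$ be a $K$-contact manifold of dimension $2n+1$ with contact form $\eta$, Reeb field $\xi$, and complex structure $\cJ$ on $\ker\eta$. All manifolds are assumed to be connected. Let $\twR$ and $\twric$ be the Tanaka-Webster curvature and its Ricci tensor on $\ker\eta$. Let $\cN(X)$ be the component in $\ker\eta$ of $(\nabla_X\cJ)X$, and put
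\[
Q(X)=\ip{\twR(\cJ X,X)X}{\cJ X}-|\cN(X)|^2 .
\]
If $M$ is Sasakian, then $\cN=0$ and $Q$ is the transverse holomorphic sectional curvature. For a constant $k>0$, the conditions of \cite{Lee} are
\begin{gather}
Q(X)\geq k^2,\label{H}\\
\tr_{\{X,\cJ X\}^\perp}\left(Y\mapsto\ip{\twR(Y,X)X}{Y}\right)-|\cN(X)|^2\geq\tfrac{n-1}{2}k^2\label{perp}
\end{gather}
for all unit vectors $X$ in $\ker\eta$.

We write $\mathcal B(k)$ for $\mathbb{CP}^n$ with holomorphic sectional curvature $k^2$ and $\mathcal P(k)$ for the Sasakian sphere over it. A \emph{lens space} is a quotient of $\mathcal P(k)$ by a cyclic group of unitary maps acting freely, and a \emph{core} is the image of a Hopf circle preserved by the group (see Section \ref{Models}). We call $M$ \emph{toric} if a torus of dimension $n+1$, whose Lie algebra contains $\xi$, acts effectively and preserves the structure. The tensor $\cJ$ need not be integrable in this case.

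\begin{thm}\label{main}
Let $M$ be a compact $K$-contact manifold which satisfies \eqref{H}. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is Sasakian,
\item[(b)] $M$ is toric,
\item[(c)] $\twric(X,X)\geq\frac{n+1}{2}k^2$ for all unit vectors $X$ in $\ker\eta$.
\end{enumerate}
Then every closed Reeb orbit $C$ satisfies
\begin{equation}\label{volbound}
\vol(M)\leq\len(C)\,\vol(\mathcal B(k))=\frac{\len(C)}{n!}\left(\frac{4\pi}{k^2}\right)^n,
\end{equation}
with equality if and only if $M$ is isomorphic to a lens space with core $C$. Moreover, $\vol(M)\leq\vol(\mathcal P(k))$, with equality only if $M$ is isomorphic to $\mathcal P(k)$.
\end{thm}

The sum of \eqref{H} and \eqref{perp} gives (c) with $2|\cN(X)|^2$ to spare, so Theorem \ref{main} contains the inequality of \cite[Theorem 1.1]{Lee}. Cases (a) and (b) involve no Ricci curvature. They apply, for example, to circle bundles over Hirzebruch surfaces with Hitchin's metrics \cite{Hi}, most of which have negative Ricci curvature somewhere. The theorem also corrects the equality statement of \cite{Lee}, which lists only the quotients of $\mathcal P(k)$ by subgroups of the Hopf circle. In fact every lens space attains equality.

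Compact $K$-contact manifolds always have closed Reeb orbits (see \cite{Ru}). The last assertion of Theorem \ref{main} rests on a sharp quantitative version of this fact, which needs none of (a), (b), (c).

\begin{thm}\label{short}
Every compact $K$-contact manifold which satisfies \eqref{H} has a closed Reeb orbit of length at most $4\pi/k^2$, the length of the Reeb orbits of $\mathcal P(k)$.
\end{thm}

Case (a) comes from an estimate for tubes of every radius, valid for a curvature bound of either sign. For $\kappa\in\mathbb R$, let $\sigma$ be the solution of
\[
\sigma'''+\kappa\sigma'=0,\qquad \sigma(0)=\sigma'(0)=0,\qquad\sigma''(0)=1 .
\]
A ball of radius $R$ in the simply connected complex space form of holomorphic sectional curvature $\kappa$ has volume $V_\kappa(R)=(2\pi\sigma(R))^n/n!$. Here and below, $R\leq\pi/\sqrt\kappa$ if $\kappa>0$.

\begin{thm}\label{tube}
Let $M$ be a compact Sasakian manifold with $Q(X)\geq\kappa$ for all unit vectors $X$ in $\ker\eta$. Let $r$ be the distance from a closed Reeb orbit $C$. Then
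\begin{equation}\label{tubebound}
\vol(\{r<R\})\leq\len(C)\,V_\kappa(R).
\end{equation}
\end{thm}

The proofs also give a symplectic version, in which the symplectic form need not be integral. Here $Q$ and the Ricci curvature are formed with the Levi-Civita connection.

\begin{thm}\label{mains}
Let $M$ be a compact almost K\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item If $M$ is K\"ahler with holomorphic sectional curvature at least $\kappa$, then every ball of radius $R$ has volume at most $V_\kappa(R)$.
\item Assume \eqref{H}. Assume also that $M$ is K\"ahler, or that it has an effective isometric Hamiltonian action of an $n$-torus, or that its Ricci curvature is at least $\frac{n+1}{2}k^2$. Then $\vol(M)\leq\vol(\mathcal B(k))$, with equality only for $\mathcal B(k)$.
\end{enumerate}
\end{thm}

The K\"ahler case of (2) is not new. It was asked by Xiong and Yang \cite{XY} and established by Datar and Seshadri \cite{DS}, in an exposition of a proof by jet counting which they attribute to ChatGPT. Their theorem is the closest one to ours, and it gives \eqref{volbound} for Sasakian manifolds with a regular Reeb flow. It does not treat balls, exceptional orbits, irregular flows, or non-integrable structures, and our proof is different. Volume comparison for balls in K\"ahler manifolds was obtained by Ni and Zheng \cite{NZ} under \eqref{H} and \eqref{perp}, and by Fan, Xiong, and Yang \cite{FXY} under \eqref{H} and (c). Our case (c) carries the latter result over to $K$-contact manifolds. Under a Ricci bound alone, the total volume of a K\"ahler manifold was bounded by Zhang \cite{Zh}. The factor $\len(C)$ is analogous to the order of the local group in Y. Liu's inequality for singular K\"ahler-Einstein varieties \cite{LiuY}.

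Several ideas are borrowed. Varying a curve $\gamma$ in the direction $\cJ\dot\gamma$ goes back to Tsukamoto \cite{Ts} and Gray \cite{Gr}. Theorem \ref{tube} combines Demailly's concentration of Monge-Amp\`ere mass \cite{De} with the maximum principle behind G. Liu's three circle theorem \cite{LiuG}. Theorem \ref{short} is modelled on the concavity of isoperimetric profiles \cite{BP}.

One would like \eqref{volbound} to follow from \eqref{H} for every compact $K$-contact manifold. We have neither a proof nor a counterexample in that generality. Case (b) shows that, at least under toric symmetry, the term $|\cN|^2$ in $Q$ is enough to compensate for non-integrability.

Section \ref{Geo} sets up the transverse geometry, and Section \ref{Models} describes the models. Theorem \ref{short} is proved in Section \ref{SMyers}. Section \ref{SComp} contains the volume estimates and Section \ref{SEqual} their equality case. The proofs of Theorems \ref{main} and \ref{mains} are completed in Section \ref{End}. Some almost K\"ahler identities are collected in the appendix.

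\section{$K$-contact Manifolds and their Horizontal Geodesics}\label{Geo}

We refer to \cite{Bl,BG} for background. From now on $M$ is a compact $K$-contact manifold. Thus $\xi$ is a unit Killing field orthogonal to $\ker\eta$, and $\omega=d\eta$ satisfies $\omega(X,Y)=\ip{\cJ X}{Y}$ on $\ker\eta$. (The sign of $\cJ$ is opposite to that of \cite{Lee}, which affects none of the hypotheses.) The volume form is $\eta\wedge\omega^n/n!$. We write $\Phi_t$ for the Reeb flow and $P$ for the orthogonal projection onto $\ker\eta$. Vectors in $\ker\eta$ are called horizontal, and $\Phi_t$-invariant functions are called basic.

Locally, the flow has a quotient which is an almost K\"ahler manifold, and the quotient map is a Riemannian submersion. The quotients are K\"ahler exactly when $M$ is Sasakian. On horizontal vectors, $\twR$, $\twric$, and $\cN$ agree with the Riemann curvature, the Ricci curvature, and the tensor $(\nabla_X\cJ)X$ of the quotients. From now on, $\nabla$ is the Levi-Civita connection of the quotients, and all covariant derivatives are computed there. Geodesics of $M$ with horizontal initial velocity stay horizontal and project to geodesics. We often use the fact that $\cN(X)$ is orthogonal to $X$ and $\cJ X$ (Proposition \ref{AK}).

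Let $C$ be a closed Reeb orbit and let $r$ be the distance from $C$. This function is basic. Any curve $c$ can be made horizontal by moving its points along the flow, so $r$ changes along $c$ by at most $\int|P\dot c|$. In particular, $r$ is also the Carnot-Carath\'eodory distance from $C$.

\begin{lem}\label{barrier}
Assume that $Q\geq\kappa$ on unit vectors. Let $\rho=r(x)>0$, with $\rho<\pi/\sqrt\kappa$ if $\kappa>0$. Then there is a unit horizontal vector $X$ at $x$ such that, for small $s$ of either sign,
\[
r(\exp_x sX)\leq\rho+s,\qquad r(\exp_x s\cJ X)\leq\rho+\frac{\sigma''(\rho)}{2\sigma'(\rho)}s^2+o(s^2).
\]
\end{lem}

\begin{proof}
Let $\gamma:[0,\rho]\to M$ be a shortest geodesic from $C$ to $x$ and let $X=\dot\gamma(\rho)$. The first inequality is clear. For the second, put $y=\sigma'/\sigma'(\rho)$ and consider the curves $c_s(t)=\exp_{\gamma(t)}(sy(t)\cJ\dot\gamma(t))$. The first variation of $\int|P\dot c_s|$ vanishes. Since $\nabla_t(\cJ\dot\gamma)=\cN(\dot\gamma)$, the second variation is
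\[
\int_0^\rho\left(y'^2-Q(\dot\gamma)y^2\right)dt\leq\int_0^\rho\left(y'^2-\kappa y^2\right)dt=\frac{\sigma''(\rho)}{\sigma'(\rho)}.\qedhere
\]
\end{proof}

Next we introduce polar coordinates about $C$, as in \cite{HK,Lee}. Let $U$ be the unit sphere bundle of $\ker\eta$ over $C$. For $v\in U$, let $\gamma_v(t)=\exp(tv)$ and let $c(v)$ be its cut time from $C$. Then
\begin{equation}\label{polar}
\vol(\{r<R\})=\int_U\int_0^R\Theta(t,v)\,dt\,dv,
\end{equation}
where $\Theta$ is the Jacobian of the normal exponential map for $t<c(v)$ and is zero afterwards. For $0<t<c(v)$, let $S$ be the transverse Hessian of $r$ along $\gamma=\gamma_v$, acting on the horizontal vectors orthogonal to $\dot\gamma$. It satisfies
\[
S'+S^2+\twR(\cdot,\dot\gamma)\dot\gamma=0,\qquad S=t^{-1}I+O(t),\qquad \Theta'/\Theta=\tr\, S .
\]
Put $Z=\cJ\dot\gamma$ and $h=\ip{SZ}{Z}$. The corresponding quantities for the model are
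\[
\bar h=k\cot(kt),\qquad \bar S=\bar wI+(\bar h-\bar w)Z\otimes Z,\qquad \bar\Theta=\sigma'(2\sigma)^{n-1},
\]
where $\bar w=\frac k2\cot\frac{kt}2$ and $\sigma=(1-\cos kt)/k^2$. Note that $\bar w>\bar h$ on $(0,\pi/k)$ and that $\int_U\int_0^R\bar\Theta=\len(C)V_{k^2}(R)$.

\begin{lem}\label{riccati}
Assume \eqref{H} and let $v\in U$.
\begin{enumerate}
\item $c(v)\leq\pi/k$. If $c(v)=\pi/k$, then $Q(\dot\gamma_v)=k^2$ on $[0,\pi/k]$.
\item $\Theta\leq C_0\bar\Theta$ on $(0,\pi/k)$, where $C_0$ does not depend on $v$.
\item If $\twric(\dot\gamma_v,\dot\gamma_v)\geq\frac{n+1}2k^2$ on $(0,c(v))$, then $\Theta/\bar\Theta$ is non-increasing with initial value $1$. If, in addition, it is constant on $(0,c(v))$, then $S=\bar S$ and $\cN(\dot\gamma_v)=0$ there.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\cN=\cN(\dot\gamma)$ and $b=SZ-hZ$. Since $Z'=\cN$, the Riccati equation gives
\begin{equation}\label{hprime}
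h'=-h^2-|b-\cN|^2-Q(\dot\gamma).
\end{equation}
Hence $h'\leq-h^2-k^2$, so $h\leq\bar h$ and $c(v)\leq\pi/k$. If $h(t_0)<\bar h(t_0)$ for some $t_0$, then $h(t)\leq\bar h(t+\delta)$ for some $\delta>0$ and all $t\geq t_0$, which forces $c(v)<\pi/k$. So $c(v)=\pi/k$ implies $h=\bar h$, and (1) follows from \eqref{hprime}.

Let $u=\tr(S-\bar S)=(\log(\Theta/\bar\Theta))'$. Taking the trace of the Riccati equation and expanding $|S|^2$ about $\bar S$, we get
\[
u'+2\bar wu=-2(\bar w-\bar h)(\bar h-h)-|S-\bar S|^2-\left(\twric(\dot\gamma,\dot\gamma)-\tfrac{n+1}2k^2\right).
\]
The first two terms on the right are non-positive, and the third is bounded because $M$ is compact. Multiplying by $\sin^2(kt/2)$ and integrating from $0$ gives a uniform upper bound for $u$, which proves (2). Under the assumption of (3) it gives $u\leq0$. If $u\equiv0$, then $S=\bar S$. In that case $b=0$ and $h=\bar h$, so $\cN=0$ by \eqref{hprime}.
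\end{proof}

\section{On Lens Spaces}\label{Models}

The model $\mathcal P(k)$ is the unit sphere of $\mathbb C^{n+1}$ with the standard $\cJ$ and the contact form
\[
\eta=\frac2{k^2}\sum_{j=0}^n\mathrm{Im}(\bar z_j\,dz_j).
\]
Its Reeb orbits are the Hopf circles, which have length $4\pi/k^2$. Its quotient is $\mathcal B(k)$ and its automorphism group is $U(n+1)$. By Tanno's theorem \cite{Ta}, a complete simply connected Sasakian manifold with $Q\equiv k^2$ on unit vectors is isomorphic to $\mathcal P(k)$.

\begin{prop}\label{lens}
Let $M$ be a compact Sasakian manifold with $Q\equiv k^2$ on unit vectors, and let $C$ be a Reeb orbit. Then equality holds in \eqref{volbound} if and only if $M$ is a lens space with core $C$.
\end{prop}

\begin{proof}
By Tanno's theorem, $M=\mathcal P(k)/\Gamma$ for a finite group $\Gamma\subset U(n+1)$ acting freely. Let $\bar C$ be a Hopf circle over $C$ and let $\Gamma_0\subset\Gamma$ be its stabilizer. Then
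\[
\frac{\vol(M)}{\len(C)}=\frac{|\Gamma_0|}{|\Gamma|}\,\vol(\mathcal B(k)).
\]
So equality means that $\Gamma=\Gamma_0$. In that case $\Gamma$ acts freely on $\bar C$ by rotations, so it is cyclic.
\end{proof}

For example, let $\Gamma$ be generated by $\mathrm{diag}(\epsilon,\epsilon^2,\dots,\epsilon^2)$ with $\epsilon=e^{2\pi i/3}$. The quotient satisfies \eqref{H} and \eqref{perp}, and its core attains equality in \eqref{volbound}. The core is three times shorter than a generic Reeb orbit. So this space is not isometrically contactomorphic to a quotient by a subgroup of the Hopf circle, in which all orbits have the same length.

\section{A Myers' Type Theorem for the Reeb Flow}\label{SMyers}

We prove Theorem \ref{short} by studying an isoperimetric problem for loops. For $c\in H^1(\mathbb R/\mathbb Z,M)$ and $t\geq0$, put
\[
A(c)=\int_0^1\eta(\dot c),\qquad E(c)=\int_0^1|P\dot c|^2,\qquad \phi(t)=\inf\{E(c)\,|\,A(c)=t\}.
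\]

\begin{lem}\label{profile}
Assume \eqref{H}.
\begin{enumerate}
\item The function $\phi$ is finite and lower semicontinuous, and $\phi(t)\leq4\pi t+o(t)$ as $t\to0$.
\item If $t>0$ and $\phi(t)=0$, then some Reeb orbit has period $t$.
\item If $\phi(t)>0$, then there is a smooth function $\psi\geq\phi$ near $t$ with $\psi(t)=\phi(t)$ and $\psi''(t)\leq-2k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a unit horizontal vector $X$, the loop
\[
s\mapsto\exp\left(\rho\cos(2\pi s)X+\rho\sin(2\pi s)\cJ X\right)
\]
has $A=\pi\rho^2+O(\rho^3)$ and $E=4\pi^2\rho^2+O(\rho^3)$. This gives the estimate in (1), and iterating such loops shows that $\phi$ is finite.

Replacing $c(s)$ by $\Phi_{u(s)}(c(s))$ with $u$ periodic changes neither $A$ nor $E$, and we can arrange in this way that $\eta(\dot c)$ is constant. Since $\int|\dot c|^2\geq E(c)+A(c)^2$, it follows that
\[
\phi(t)+t^2=\inf\left\{\int_0^1|\dot c|^2\,\Big|\,A(c)=t\right\}.
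\]
The functional $A$ is sequentially weakly continuous on $H^1$. So this infimum is attained, and it is lower semicontinuous in $t$. A minimizer $c$ satisfies $\eta(\dot c)=t$ and $E(c)=\phi(t)$. This proves (1) and (2).

Suppose that $\phi(t)>0$ and put $Y=P\dot c$. The differential $dA(W)=\int\omega(W,Y)$ is not zero, so the Lagrange multiplier rule applies. It shows that $c$ is smooth and that $\nabla_sY=a\cJ Y$ for a constant $a$. In particular, $|Y|$ is a constant $\ell>0$.

Let $V=\cJ Y$ and $c_\epsilon(s)=\exp_{c(s)}(\epsilon V(s))$. We have $\nabla_sV=\cN(Y)-aY$, and both $\cN(Y)$ and $\cN(V)$ are orthogonal to $Y$. So the derivatives with respect to $\epsilon$ at $0$ are
\begin{align*}
E'&=2\int\ip{\nabla_sV}{Y}=-2a\ell^2,\\
E''&=2\int\left(|\nabla_sV|^2-\ip{\twR(V,Y)Y}{V}\right)=2a^2\ell^2-2\int Q(Y),\\
A'&=\int\ip{\cJ V}{Y}=-\ell^2,\\
A''&=\int\left(\ip{\cN(V)}{Y}+\ip{\cJ V}{\nabla_sV}\right)=a\ell^2 .
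\end{align*}
Since $A'\neq0$, we can write $E(c_\epsilon)=\psi(A(c_\epsilon))$ for small $\epsilon$. Then $\psi\geq\phi$, $\psi(t)=\phi(t)$, and
\[
\psi''(t)=\frac{E''-2aA''}{(A')^2}=-\frac2{\ell^4}\int Q(Y)\leq-2k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Let $L=4\pi/k^2$ and suppose that no Reeb orbit has length at most $L$. Then $\phi>0$ on $(0,L]$. Put $g(t)=\phi(t)+k^2t^2$. For $\epsilon>0$, the function
\[
g(t)-\frac tLg(L)+\epsilon t(L-t)
\]
is lower semicontinuous and vanishes at $0$ and $L$. By Lemma \ref{profile}(3), it has no interior minimum, so it is non-negative. Letting $\epsilon\to0$ gives $g(L)/L\leq g(t)/t$ on $(0,L)$. Letting $t\to0$ gives $g(L)\leq4\pi L=k^2L^2$. Hence $\phi(L)\leq0$, a contradiction.
\end{proof}

\section{Comparison Theorems for a Closed Reeb Orbit}\label{SComp}

This section contains Theorem \ref{tube} and its substitutes in the other two cases. Case (c) is immediate from \eqref{polar} and Lemma \ref{riccati}(3).

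\begin{thm}\label{BG}
Assume \eqref{H} and (c). Then $\vol(\{r<R\})/V_{k^2}(R)$ is non-increasing on $(0,\pi/k]$ and is at most $\len(C)$.
\end{thm}

For case (b), we recall the structure of a compact toric $K$-contact manifold with torus $T$ (see \cite{Ler} and \cite[Chapter 8]{BG}). The moment map sends $M$ onto a simple convex $n$-dimensional polytope $\Pi$, and its fibres are the orbits of $T$. The functions $\eta(K)$, for $K$ in the Lie algebra of $T$, are the affine functions on $\Pi$. Each facet determines a circle subgroup with a $2\pi$-periodic generator $K$ such that $\eta(K)$ is non-negative on $\Pi$ and vanishes exactly on the facet. We call $\eta(K)$ the \emph{label} of the facet. The isotropy group of a point is the product of the circles of the facets containing its image. Over each vertex lies a closed Reeb orbit, whose isotropy group acts on $\ker\eta\cong\mathbb C^n$ by rotating the coordinates separately.

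\begin{thm}\label{toric}
Assume that $M$ is toric and satisfies \eqref{H}. Let $x_1,\dots,x_n$ be the labels of the facets through a vertex. Then $x_1+\dots+x_n\leq2/k^2$ on $\Pi$. Moreover, \eqref{volbound} holds for every closed Reeb orbit.
\end{thm}

The proof of Theorem \ref{tube} uses El Kacimi-Alaoui's transverse version of Yau's theorem \cite{EKA} (see also \cite[Section 7.5]{BG}). For a basic function $\psi$, put $d^c\psi=-d\psi\circ\cJ$. On a Sasakian manifold,
\[
dd^c\psi(X,\cJ X)=\nabla^2\psi(X,X)+\nabla^2\psi(\cJ X,\cJ X).
\]
The theorem states that if $M$ is compact and Sasakian, and $F$ is a smooth positive basic function with $\int_MF=\vol(M)$, then there is a smooth basic function $\psi$ such that
\begin{equation}\label{MA}
\omega+dd^c\psi>0\ \text{ on }\ker\eta,\qquad(\omega+dd^c\psi)^n=F\omega^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{tube}]
By continuity, we may assume that $R<\pi/\sqrt\kappa$ if $\kappa>0$. Let $u(t)=\int_0^t\sigma/\sigma'$. This is a smooth even function with $u(t)=t^2/4+O(t^4)$. So $u(r)$ is smooth near $C$, and $dd^cu(r)=\omega$ along $C$. Hence, for small $\epsilon\in(0,R)$,
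\[
dd^cu(r)\leq(1+\delta)\omega\quad\text{on }\{r\leq\epsilon\},
\]
where $\delta\geq0$ tends to $0$ with $\epsilon$. Put $\Lambda=\sigma(R)/\sigma(\epsilon)>1$ and $\lambda=\Lambda^n(1+\delta)^n$. We claim that
\begin{equation}\label{claim}
\vol(M)\leq\lambda\,\vol(\{r\leq\epsilon\})+\vol(\{r\geq R\}).
\end{equation}

Suppose not. The two sets on the right are compact and disjoint. So there is a smooth positive function $F$ with $\int_MF=\vol(M)$ such that
\[
F>\lambda\ \text{ on }\{r\leq\epsilon\},\qquad F>1\ \text{ on }\{r\geq R\}.
\]
After averaging over the closure of the Reeb flow in the isometry group, we may assume that $F$ is basic. Let $\psi$ solve \eqref{MA}. Define a non-decreasing $C^1$ function $f$ by $f(0)=0$ and
\[
f'=\begin{cases}
(\Lambda-1)\sigma/\sigma' & \text{on }[0,\epsilon],\\
(\sigma(R)-\sigma)/\sigma' & \text{on }[\epsilon,R],\\
0 & \text{on }[R,\infty).
\end{cases}
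\]
Then $f\leq(\Lambda-1)u$ on $[0,R]$, with equality on $[0,\epsilon]$. Let $x$ be a maximum point of $\psi-f(r)$ and let $\rho=r(x)$. We rule out each possible value of $\rho$.

If $\rho\geq R$, then $f(r)$ has a maximum at $x$, and therefore so does $\psi$. Hence $0<\omega+dd^c\psi\leq\omega$ at $x$. This gives $F(x)\leq1$, a contradiction.

If $\rho\leq\epsilon$, then $\psi-(\Lambda-1)u(r)$ has a local maximum at $x$. Hence $0<\omega+dd^c\psi\leq\Lambda(1+\delta)\omega$ at $x$. This gives $F(x)\leq\lambda$, a contradiction.

If $\epsilon<\rho<R$, take $X$ as in Lemma \ref{barrier}. We have $\psi\leq\psi(x)+f(r)-f(\rho)$ everywhere, and $f$ is non-decreasing and smooth near $\rho$. Restricting this inequality to the two geodesics of the lemma gives
\[
\nabla^2\psi(X,X)\leq f''(\rho),\qquad\nabla^2\psi(\cJ X,\cJ X)\leq f'(\rho)\frac{\sigma''(\rho)}{\sigma'(\rho)}.
\]
Therefore
\[
(\omega+dd^c\psi)(X,\cJ X)\leq1+\frac{(\sigma'f')'(\rho)}{\sigma'(\rho)}=0,
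\]
which contradicts the positivity in \eqref{MA}. This proves \eqref{claim}.

Thus $\vol(\{r<R\})\leq\lambda\,\vol(\{r\leq\epsilon\})$. As $\epsilon\to0$, we have $\Lambda\sim2\sigma(R)/\epsilon^2$ and $\vol(\{r\leq\epsilon\})\sim\len(C)\pi^n\epsilon^{2n}/n!$. The right side therefore tends to $\len(C)V_\kappa(R)$.
\end{proof}

We turn to the toric case. Fix a vertex, and let $C$ be the orbit over it. Let $K_1,\dots,K_n$ be the generators with $x_i=\eta(K_i)$, and use $x=(x_1,\dots,x_n)$ as coordinates on $\Pi$. On the local quotients, the $K_i$ are commuting Killing fields with $K_i=\cJ\nabla x_i$. As in Abreu's description of toric K\"ahler metrics \cite{Ab}, we work with the matrix
\[
H_{ij}(x)=\ip{\nabla x_i}{\nabla x_j},
\]
which is smooth and positive definite in the interior of $\Pi$. Here $H^{-1}$ need not be a Hessian. Nevertheless, the following identity holds.

\begin{lem}\label{identity}
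Let $\zeta\in\mathbb R^n$ and $V=\nabla(\zeta\cdot x)$. At any point over the interior of $\Pi$,
\[
\frac{d^2}{ds^2}\Big|_{s=0}H\big(x+sH(x)\zeta\big)(\zeta,\zeta)=-2Q(V).
\]
\end{lem}

\begin{proof}
Let $K=\cJ V$, $\cN=\cN(V)$, and $f=\frac12|K|^2=\frac12H(\zeta,\zeta)$. Let $u$ be an affine function of $x$ with $du=df$ at the given point. Then $K'=\cJ\nabla u$ is a Killing field commuting with $K$. Since $dx(V)=H\zeta$, the left side of the identity is $2\nabla^2(f-u)(V,V)$.

As $K$ is Killing, we have $\nabla f=-\nabla_KK$ and
\[
\nabla^2f(V,V)=|\nabla_VK|^2-\ip{\twR(V,K)K}{V}.
\]
The Killing equations and $[K,K']=0$ give
\[
\ip{\nabla_VK'}{K}=-\ip{\nabla_KK'}{V}=-\ip{\nabla_{K'}K}{V}=\ip{\nabla_VK}{K'}.
\]
It follows that
\[
\nabla^2u(V,V)=-\ip{\nabla_V(\cJ K')}{V}=\ip{\nabla_VK+\cN}{K'}.
\]
Finally, $[K,V]=0$ and Proposition \ref{AK}(1) give
\[
\nabla_KK=(\nabla_{\cJ V}\cJ)V+\cJ\nabla_KV=\cJ(\nabla_VK-\cN).
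\]
So $K'=\cJ\nabla f=\nabla_VK-\cN$ at the given point, and $\nabla^2u(V,V)=|\nabla_VK|^2-|\cN|^2$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Let $v\in\mathbb R^n$ have positive entries with sum $1$. The point $tv$ lies in the interior of $\Pi$ for $t$ in a maximal interval $(0,t_v)$. On this interval put
\[
\phi(t)=\min\{H(tv)(\zeta,\zeta)\,|\,\zeta\cdot v=1\}>0 .
\]
The minimizer $\zeta(t)$ is smooth and is determined by $H\zeta=\phi v$ and $\zeta\cdot v=1$. Differentiating these relations along the ray, we get $\phi''=H''(\zeta,\zeta)-2H(\zeta',\zeta')$. The vector $V$ of Lemma \ref{identity} has $|V|^2=\phi$, so that lemma gives $\phi^2H''(\zeta,\zeta)=-2Q(V)\leq-2k^2\phi^2$. Hence
\begin{equation}\label{ray}
\phi''\leq-2k^2-2H(\zeta',\zeta').
\end{equation}

In transverse normal coordinates $z\in\mathbb C^n$ at $C$, we have
\begin{equation}\label{vertex}
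x_i=\tfrac12|z_i|^2+O(|z|^3),\qquad H_{ij}=\delta_{ij}|z_i|^2+O(|z|^3).
\end{equation}
So $H(tv)=2t\,\mathrm{diag}(v)+o(t)$ as $t\to0$. This gives $\phi(t)=2t+o(t)$ and $\zeta(t)\to(1,\dots,1)$. By \eqref{ray}, $0<\phi(t)\leq2t-k^2t^2$, so $t_v\leq2/k^2$. Since $\Pi$ is convex, it lies in the simplex $\{x_i\geq0,\ \sum x_i\leq2/k^2\}$.

The contraction of the volume form with $\xi,K_1,\dots,K_n$ is $\pm dx_1\wedge\dots\wedge dx_n$. With respect to this basis of its Lie algebra, $T$ has volume $(2\pi)^n\len(C)$. Therefore
\begin{equation}\label{DH}
\vol(M)=(2\pi)^n\len(C)\,|\Pi|\leq\frac{\len(C)}{n!}\left(\frac{4\pi}{k^2}\right)^n .
\end{equation}

Now let $C'$ be any closed orbit and let $\ell=\len(C')$. The element $\Phi_\ell$ of $T$ fixes $C'$ pointwise. So it also fixes the orbit $C$ over any vertex of the smallest face containing the image of $C'$. Hence $\len(C)\leq\len(C')$, and \eqref{volbound} holds for $C'$.
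\end{proof}

\section{The Equality Case}\label{SEqual}

By Lemma \ref{riccati}(1), the set $\{r\geq\pi/k\}$ lies in the cut locus of $C$ and has measure zero. So \eqref{volbound} holds in cases (a) and (c), by Theorems \ref{tube} and \ref{BG} with $R=\pi/k$. This section proves the following rigidity statement.

\begin{lem}\label{key}
Under the assumptions of Theorem \ref{main}, suppose that equality holds in \eqref{volbound}. Then $M$ is Sasakian and $Q\equiv k^2$ on unit vectors.
\end{lem}

In case (a) there is no pointwise bound $\Theta\leq\bar\Theta$ to start from. The idea is to look only at the points farthest from $C$, since a Ricci bound holds automatically along the geodesics which reach distance $\pi/k$.

\begin{proof}[Proof in cases (a) and (c)]
In both cases \eqref{tubebound} holds with $\kappa=k^2$. Subtracting it from the assumed equality, we find that for every $R<\pi/k$ the function
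\[
g_R(v)=\int_R^{\pi/k}\Theta(t,v)\,dt\Big/\int_R^{\pi/k}\bar\Theta(t)\,dt
\]
has mean at least $1$ over $U$. By Lemma \ref{riccati}(2), $g_R\leq C_0$.

Let $R\to\pi/k$. If $c(v)<\pi/k$, then $g_R(v)$ is eventually zero. If $c(v)=\pi/k$, then $\twric(\dot\gamma_v,\dot\gamma_v)\geq\frac{n+1}2k^2$. This is the assumption in case (c), and it follows from Lemma \ref{riccati}(1) and Proposition \ref{AK}(2) in case (a). So $\Theta/\bar\Theta$ is non-increasing along $\gamma_v$, and $g_R(v)$ tends to its limit at $\pi/k$, which is at most $1$. By dominated convergence, $c(v)=\pi/k$ and $\Theta\equiv\bar\Theta$ for almost every $v$. By continuity this holds for every $v$. Lemma \ref{riccati}(3) now gives $S=\bar S$ and $\cN(\dot\gamma_v)=0$ along every $\gamma_v$.

Fix $p\in C$. Pull back the transverse metric and $\omega$ by $\exp_p$ to the open ball of radius $\pi/k$ in $\ker\eta_p$, and identify this ball with a normal coordinate ball of $\mathcal B(k)$ by a unitary map. The field $Z=\cJ\dot\gamma_v$ is parallel and $S=\bar S$. So the transverse Jacobi fields which are normal to $\gamma_v$ and vanish at $t=0$ are spanned by $\sin(kt)Z$ and the fields $\sin(kt/2)W$, where $W$ is parallel and orthogonal to $\dot\gamma_v$ and $Z$.

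It follows that the pulled back metric is that of $\mathcal B(k)$, and that $\omega(\partial_r,\cdot)=\ip{Z}{\cdot}$ is also the same as in $\mathcal B(k)$. The difference of the two symplectic forms is then closed and annihilated by the radial vector field. It is therefore invariant under dilations, and so it vanishes.

Thus the local quotients are locally isomorphic to $\mathcal B(k)$ on the dense set $\{r<\pi/k\}$. By continuity, $\nabla\cJ=0$ and $Q\equiv k^2$ everywhere.
\end{proof}

\begin{proof}[Proof in case (b)]
By the last step of the proof of Theorem \ref{toric}, we may assume that $C$ lies over a vertex. Equality in \eqref{DH} means that $\Pi$ is the whole simplex, so $t_v=2/k^2$ for every $v$. The function $\phi(t)-2t+k^2t^2$ is concave and is $o(t)$ at $0$. Its limit at $2/k^2$ is non-negative because $\phi>0$. So it vanishes identically, and \eqref{ray} gives $\zeta\equiv(1,\dots,1)$.

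Put $x_0=2/k^2-x_1-\dots-x_n$. The relation $H\zeta=\phi v$ now reads
\begin{equation}\label{FS}
\ip{\nabla x_0}{\nabla x_i}=-k^2x_0x_i\qquad(i\neq0).
\end{equation}
Summing over $i$ gives $|\nabla x_0|^2=2x_0-k^2x_0^2$. The label of the facet $\{x_0=0\}$ is a positive multiple of $x_0$. Applying \eqref{vertex} at a vertex of this facet shows that the multiple is $1$.

So $\Pi$ has the labels $x_0,\dots,x_n$, whose sum is $2/k^2$, and the argument above applies at every vertex. Hence \eqref{FS} holds with $0$ replaced by any index. These equations determine $H$. They hold in $\mathcal B(k)$ for the same reason, so $H$ is the matrix of $\mathcal B(k)$.

Over the interior of $\Pi$, the transverse metric has the local form
\[
\sum(H^{-1})_{ij}\,dx_i\,dx_j+\sum H_{ij}\,(d\theta_i+a_i)(d\theta_j+a_j),
\]
where $K_i=\partial/\partial\theta_i$ and the $a_i$ are one-forms in the variables $x$. The metric of $\mathcal B(k)$ is the case $a_i=0$. In O'Neill's formula for the scalar curvature of the submersion $x$ (see \cite[9.37]{Bes}), every term is determined by $H$, except for the term $-|\mathcal A|^2$. Here $\mathcal A$ is the integrability tensor, which vanishes exactly when all $da_i$ do. So the transverse scalar curvature is
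\[
s=n(n+1)k^2-|\mathcal A|^2 .
\]
On the other hand, \eqref{H} and Proposition \ref{AK}(3) give $s\geq n(n+1)k^2$. Hence the $a_i$ are closed, and locally they can be absorbed into the $\theta_i$. Since $\cJ\nabla x_i=K_i$, the local quotients are locally isomorphic to $\mathcal B(k)$ on a dense set. The conclusion follows by continuity.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mains}}\label{End}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{volbound} follows from Theorems \ref{tube}, \ref{toric}, and \ref{BG} in cases (a), (b), and (c), respectively. Its equality case is given by Lemma \ref{key} and Proposition \ref{lens}.

By Theorem \ref{short}, we can choose $C$ with $\len(C)\leq4\pi/k^2$. Then \eqref{volbound} gives $\vol(M)\leq\vol(\mathcal P(k))$. If equality holds here, then it holds in \eqref{volbound}. So $M$ is a quotient of $\mathcal P(k)$ with the same volume, and $M=\mathcal P(k)$.
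\end{proof}

\begin{proof}[Proof of Theorem \ref{mains}]
The arguments of Sections \ref{Geo}, \ref{SComp}, and \ref{SEqual} apply with $M$ itself in place of the local quotients, a point in place of $C$, and $1$ in place of $\len(C)$. In the toric case the point is taken to be a fixed point. Equation \eqref{MA} is solved by Yau's theorem \cite{Yau}, and the polytope and its labels are given by Delzant's theorem \cite{Del}. This proves both inequalities. If equality holds in (2), then $M$ is K\"ahler with constant holomorphic sectional curvature $k^2$. So it is covered by $\mathcal B(k)$, and the covering is trivial because the volumes agree.
\end{proof}

\section{Appendix}

The following facts are standard, and we indicate their proofs in our normalization. Statement (2) is a form of Berger's lemma on extremal holomorphic sectional curvatures \cite{Be}.

\begin{prop}\label{AK}
On an almost K\"ahler manifold of dimension $2n$, the following hold.
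\begin{enumerate}
\item $\nabla_{\cJ X}\cJ=-\cJ\nabla_X\cJ$, and $\cN(X)$ is orthogonal to $X$ and $\cJ X$.
\item If the manifold is K\"ahler and satisfies \eqref{H}, and $X$ is a unit vector with $Q(X)=k^2$, then $\twric(X,X)\geq\frac{n+1}2k^2$.
\item The mean of $Q$ over the unit sphere at a point is $s/(n(n+1))$, where $s$ is the scalar curvature.
\end{enumerate}
\end{prop}

\begin{proof}
The first identity in (1) is the usual consequence of $d\omega=0$. The orthogonality holds because $\nabla_X\cJ$ and $\cJ\nabla_X\cJ$ are skew-symmetric.

Consider the quartic polynomial $q(X)=\ip{\twR(\cJ X,X)X}{\cJ X}$ on a tangent space. By the first Bianchi identity, its Euclidean Laplacian is
\[
\Delta q(X)=2\twric(X,X)+2\twric(\cJ X,\cJ X)+12\twric^*(X,X),
\]
where $\twric^*(X,X)=\frac12\sum_i\ip{\twR(e_i,\cJ e_i)\cJ X}{X}$ for an orthonormal basis $e_i$. In the K\"ahler case, this is $16\twric(X,X)$. In the setting of (2), the polynomial $q(Y)-k^2|Y|^4$ has a minimum at $X$. Its Laplacian there is $16\twric(X,X)-8(n+1)k^2$, which proves (2).

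The formula for $\Delta q$ also shows that $q$ has mean $(s+3s^*)/(4n(n+1))$, where $s^*$ is the trace of $\twric^*$. Let $A_{ijl}=\ip{(\nabla_{e_i}\cJ)e_j}{e_l}$. Since $\omega$ is closed and coclosed, the cyclic sum of $A$ vanishes and $\sum_iA_{iil}=0$. Squaring the cyclic sum gives $\sum A_{ijl}A_{jil}=\frac12|A|^2$. So $|\cN|^2$ has mean $\frac32|A|^2/(4n(n+1))$. Statement (3) now follows from the identity $s^*-s=\frac12|A|^2$ for almost K\"ahler manifolds (see \cite[Chapter 10]{Bl}).
\end{proof}

\end{document}
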